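\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sch}{sc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Failure of finite-dimensional reduction]
{Persistent failure of finite-dimensional reduction for delay differential equations}
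\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar delay equations $\dot x(t)=f(t,x(t),x(t-1))$. Their attractors have finite dimension, and we ask whether they can be placed on finite-dimensional manifolds. We show that the answer can be negative in a way that survives perturbation.

For every $f$ in a $C^2$ open set of nonlinearities of period one in $t$, the attractor is not contained in any countable union of finite-dimensional $C^1$ manifolds, invariant or not. Outside countably many hypersurfaces in this set, the secant directions of the attractor are dense in the unit sphere of $C([-1,0])$. There is then no Lipschitz inertial manifold and no bi-Lipschitz conjugacy to an ordinary differential equation. The results pass to an open set of autonomous planar systems with a state-dependent delay. For autonomous scalar equations, we exclude finite-dimensional manifolds for a set of parameters of positive measure, in an open set of one-parameter families.

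The proof uses a heteroclinic cycle between a periodic solution with positive feedback and one with negative feedback. Each passage along the cycle adds a dimension to the limits of secants. The infinitely many transversality conditions needed for this follow from counting sign changes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The state of a delay differential equation is a piece of its history, so the phase space is infinite dimensional. Still, one expects that only finitely many degrees of freedom matter in the long run. Attractors have finite box-counting dimension \cite{MP76,Man81}. When the delay is small, the dynamics reduces to an ordinary differential equation (ODE) on an inertial manifold \cite{Chi03}.

Yang, Gimeno and de la Llave \cite{YGL21} showed that finite-dimensional families of solutions also survive small perturbations with a state-dependent delay. Starting from a planar limit cycle, they obtain a two-parameter family $K(\theta+\omega t,se^{\lambda t})$. They propose to study delay equations through families of this kind, of higher dimension and with richer dynamics, and they suggest that such families may fail to account for all solutions.

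This leads to a basic question. Can the bounded entire solutions of a delay equation be collected into smooth finite-dimensional families, at least for a typical equation? We show that in general they cannot. This is so for a scalar equation with one constant delay, even if we allow countably many families, of unbounded dimensions, and do not require them to be invariant.

\subsection{Overview}

We study limits of rescaled differences of nearby points of the attractor. If the attractor lies on a manifold, these limits are tangent to it.

Where the delayed feedback is negative, the Floquet multipliers of a periodic solution are grouped as $(\mu_1,\mu_2),(\mu_3,\mu_4),\dots$. Where it is positive, they are grouped as $\mu_1,(\mu_2,\mu_3),(\mu_4,\mu_5),\dots$. Suppose that a cycle joins one solution of each kind, and that all pairs after the leading one are nonreal. A $k$-dimensional space of limiting differences that consists of whole groups at one solution cuts a pair in half at the other. There it is rotated, and its rotations sweep out a space of dimension $k+1$. The cycle carries this larger space back, and the process repeats.

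\subsection{Some comments on the results}

Theorem~\ref{thm:crit} is a criterion for a given equation. Theorems~\ref{thm:forced} and~\ref{thm:aut} show that it is met persistently. When the period of the forcing equals the delay, we obtain an open set of equations. This class contains, after a change of time, the planar systems of Corollary~\ref{cor:sdde}, whose delay is the duration of the last revolution. Delays of that type occur in machining \cite{IBS08}. For autonomous scalar equations small divisors appear, and we obtain persistence in the sense of measure.

The examples are not small perturbations of ODEs, so there is no conflict with \cite{Chi03,YGL21}. They are constructed for the purpose. We make no claim about particular models such as the Mackey--Glass equation, for which chaos was recently proved in \cite{HLM26}.

\subsection{Organization of the paper}

Section~\ref{sc:form} formulates the problem, and Section~\ref{sc:basic} collects the classical tools. The results are stated and compared with earlier work in Section~\ref{sc:main}. The proof is outlined in Section~\ref{sc:over} and given in Section~\ref{sc:proof}.

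\section{Formulation of the problem}\label{sc:form}

\subsection{The equation and its attractor}

Let $I=[-4,4]$, $\T=\R/\Z$ and $X=C([-1,0])$, and write $x_t(s)=x(t+s)$. We consider
\begin{equation}\label{eq}
\dot x(t)=f(t,x(t),x(t-1)),\qquad \pm f(t,\pm4,y)<0\ \text{ for } y\in I,
\end{equation}
in two cases, which we treat together.
\begin{itemize}
\item In the \emph{forced case}, $f\in C^2(\T\times I^2)$. We put $\G=\Z$ and $d=1$.
\item In the \emph{autonomous case}, $f\in C^2(I^2)$. We put $\G=\R$ and $d=2$.
\end{itemize}
Time translations will always be by elements of $\G$. The maps $S^t\colon x_0\mapsto x_t$, $0\le t\in\G$, are $C^1$ maps of the open ball $\{\|\phi\|<4\}$ into itself. The \emph{attractor} $\A$ is the compact set of all $x_0$ such that $x\colon\R\to I$ is a solution. If $f$ is extended to a dissipative nonlinearity on all of $\R^2$, then $\A$ is part of the global attractor.

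The variational equation along a solution $x$ is
\begin{equation}\label{lin}
\dot u(t)=a(t)u(t)+b(t)u(t-1),
\end{equation}
where $a=a_x$ and $b=b_x$ are the partial derivatives of $f$ with respect to the present and the delayed value. If $p$ has period $T\ge1$, the monodromy operator $L=DS^T(p_0)$ is compact. Its nonzero eigenvalues, the multipliers, are listed with multiplicity as $|\mu_1(p)|\ge|\mu_2(p)|\ge\cdots$.

\subsection{Two ways in which reduction can fail}

We shall establish the following properties.
\begin{itemize}
\item[(A)] $\A$ is not contained in a countable union of finite-dimensional $C^1$ submanifolds of $X$.
\item[(B)] $\A$ is not a countable union of sets $Y_i$ on which
\[
\|\Phi_i(\phi)-\Phi_i(\psi)\|\ge c_i\|\phi-\psi\|,\qquad c_i>0,
\]
where $\Phi_i$ is a $C^1$ map from a neighborhood of $\A$ to a Banach space and has compact derivative at every point.
\end{itemize}
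Take the $\Phi_i$ with values in Euclidean spaces. Then (B) says that no finite set of smooth observables determines the state in a Lipschitz way. In particular, (B) implies (A) and excludes inertial manifolds, understood as Lipschitz graphs over finite-dimensional subspaces. Take instead $\Phi_i=S^1$. Then (B) says that $S^1|_\A$ has no Lipschitz inverse. So the dynamics on $\A$ is not bi-Lipschitz conjugate to that of a locally Lipschitz ODE on a compact invariant set.

\subsection{Switching cycles}

An entire solution \emph{emanates from} $p$, or \emph{arrives at} $p$, if its difference from a time translate of $p$ tends to zero as $t\to-\infty$, respectively $t\to+\infty$. For hyperbolic $p$ the convergence is exponential.

\begin{definition}
A \emph{switching cycle} consists of periodic solutions $p^\pm$ and entire solutions $h^\pm$, where $h^\pm$ emanates from $p^\pm$ and arrives at $p^\mp$. In the forced case the periods are $1$. In the autonomous case $p^\pm$ are nonconstant and their periods exceed $1$. We require the following.
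\begin{itemize}
\item[(H1)] $\pm b_{p^\pm}>0$, and $|\mu_1|>1>|\mu_{d+1}|$ for both $p^+$ and $p^-$.
\item[(H2)] The only bounded entire solutions of the variational equation along $h^\pm$ are $0$ in the forced case, and the multiples of $\dot h^\pm$ in the autonomous case.
\item[(H3)] Each of $b_{h^+}$ and $b_{h^-}$ has exactly one zero, which is simple.
\item[(H4)] Let $p=p^-$ if $d=1$ and $p=p^+$ if $d=2$. Let $T$ be its period, and let $h$ be the connection arriving at $p$, translated so that $h-p\to0$. Then
\[
\limsup_{j\to\infty}\|h_{jT}-p_0\|^{1/j}>|\mu_{d+2}(p)|.
\]
\end{itemize}
\end{definition}

Thus $p^\pm$ are hyperbolic with unstable manifolds of dimension $d$, and the connections are transverse. The feedback changes sign once along each connection, and one of them arrives along the weakest stable direction.

\section{Some basic results on linear equations and connecting orbits}\label{sc:basic}

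\subsection{The zero number}

For $0\ne\phi\in X$, let $\sch\phi$ be the number of its sign changes. Let $V^+(\phi)$ and $V^-(\phi)$ be $\sch\phi$ rounded up to an even and to an odd integer, respectively. We write $\sigma_k=(-1)^{k-1}$ and identify the signs $\pm$ with $\pm1$.

A \emph{block} of a periodic equation is the real spectral subspace $R$ of $L$ for all multipliers of one modulus $\rho_R$. If $|\mu_k|>|\mu_{k+1}|$, then $F_k$ denotes the real spectral subspace for $\mu_1,\dots,\mu_k$.

Parts (a) and (b) of the next lemma are from Mallet-Paret and Sell \cite{MPS96}. Part (c) is from Mallet-Paret and Nussbaum \cite[Theorem 5.1]{MPN13}, building on \cite{MPS96}.

\begin{lemma}\label{lem:V}
Let $u$ solve \eqref{lin}, with $u_t\neq0$, and let $\sigma=\pm$.
\begin{itemize}
\item[(a)] $V^\sigma(u_t)$ is nonincreasing on every interval on which $\sigma b\ge0$.
\item[(b)] Suppose that $\sigma b>0$ and that $V^\sigma(u_t)$ is finite and constant on a right half-line. Then for large $t$ we have $(u(t),u(t-1))\ne(0,0)$, and $V^\sigma$ is constant on a $C^1$ neighborhood of $u_t$.
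\item[(c)] Suppose that $a,b$ are periodic and $\sigma b>0$. There are infinitely many multipliers. If $\sigma_k=\sigma$, then $|\mu_k|>|\mu_{k+1}|$, and $V^\sigma=k-1$ on the nonzero elements of the blocks of $\mu_k$ and, if $k>1$, of $\mu_{k-1}$.
\end{itemize}
\end{lemma}

The waiting time in (b) is at most a fixed number of delays, so its conclusions hold at all times for solutions lying in a block. We call the value of $V^\sigma$ on a block its \emph{level}. We also note that if $b$ has only isolated zeros, then $u_t=0$ forces $u$ to vanish at all earlier times.

\subsection{Asymptotically periodic equations}

Let the coefficients of \eqref{lin} converge exponentially, as $t\to+\infty$ or as $t\to-\infty$, to $T$-periodic coefficients with $\sigma b>0$ and $T\ge1$. Let $L$ be the monodromy operator of the limit. A solution has \emph{type} $R$ at that end if
\[
\rho_R^{-j}(u_{jT}-L^j\xi)\to0\quad\text{for some }0\ne\xi\in R .
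\]

\begin{lemma}\label{lem:type}
\begin{itemize}
\item[(a)] At $+\infty$, a solution has a type or decays faster than every exponential. Every block is the type of a solution defined for large $t$.
\item[(b)] At $-\infty$, let $|\mu_k|>\kappa>|\mu_{k+1}|$. The solutions with $u_{jT}=O(\kappa^j)$ as $j\to-\infty$ form a space of dimension $k$. Its nonzero elements have types contained in $F_k$. It varies continuously under uniformly small changes of the coefficients.
\item[(c)] If $u$ has type $R$, then for large $|t|$ at that end, $V^\sigma(u_t)$ is the level of $R$ and $(u(t),u(t-1))\ne(0,0)$.
\item[(d)] If $u_t\ne0$ and $V^\sigma(u_t)<\infty$ for all large $t$, then $u$ has a type at $+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
These facts are standard, and we recall the argument. We have $u_{(j+1)T}=Lu_{jT}+O(\vartheta^{|j|}\|u_{jT}\|)$ with $\vartheta<1$. Suppose that $u_{jT}=O(\kappa^j)$ at $+\infty$, and let $\kappa_1>\vartheta\kappa$ differ from all $\rho_R$. Variation of constants gives $u_{jT}=L^j\xi+O(\kappa_1^j)$, with $\xi$ in the sum of the blocks with $\rho_R>\kappa_1$. If $\xi\ne0$, then $u$ has a type. Otherwise we repeat the argument with $\kappa_1$.

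The same works at $-\infty$ with $\kappa_1<\kappa/\vartheta$. There the process stops unless $u=0$, since solutions grow at most exponentially forward in time. On a distant half-line the variation of constants formula is a contraction, and it gives solutions with prescribed $\xi$. The dimension and continuity in (b) are the roughness of exponential dichotomies \cite{Hen94}.

By the equation, the convergence in the definition of type holds in $C^1$. So (c) follows from Lemma~\ref{lem:V} and the compactness of the unit sphere of $R$.

For (d), suppose that $u$ has no type, and let $J$ be the eventual value of $V^\sigma(u_t)$. Take a solution $u'$ whose type has level greater than $J$. By Lemma~\ref{lem:V}(b), $V^\sigma(u_t+\eta u'_t)=J$ at some large $t$ for small $\eta\ne0$. But $u+\eta u'$ has the type of $u'$. This contradicts (c) and Lemma~\ref{lem:V}(a).
\end{proof}

If $z$ emanates from $p^\pm$, we write $F_k(z)$ for the space in (b) for the variational equation along $z$. We write $F_k(z)_0\subset X$ for the set of its segments at time $0$.

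\subsection{Persistence and the inclination lemma}\label{ssc:incl}

Let $p$ and $h$ be as in (H4), and fix $\kappa$ with $|\mu_{d+1}|>\kappa>|\mu_{d+2}|$. Let $\Pi'$ be the spectral projection onto $F_{d+1}$. In an adapted norm, every operator $L'$ close to $L$ satisfies
\begin{equation}\label{cone}
L'Q\subset Q,\qquad \|L'v\|\ge\kappa\|v\|\ \text{ on }\ Q=\{v:\|v-\Pi'v\|\le\|\Pi'v\|\}.
\end{equation}
The difference $h-p$ solves an equation covered by Lemma~\ref{lem:type}. Hence (H4) says that its type is the line of $\mu_{d+1}$. Equivalently, $h_{jT}-p_0$ lies in the interior of $Q$ for one, and then for all, sufficiently large $j$.

\begin{lemma}\label{lem:open}
The set of $f$ that have a switching cycle is open in $C^2$.
\end{lemma}

\begin{proof}
Hyperbolic periodic orbits and transverse connections persist and vary continuously \cite{HL86b,HVL93}. The function $b_{h^\pm}$ stays away from zero near $\pm\infty$ and varies continuously in $C^1$ on compact intervals, so (H3) persists. The cone form of (H4) is open.
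\end{proof}

\begin{lemma}\label{lem:incl}
In a switching cycle, let $p=p^\sigma$ have period $T$, let $h=h^{-\sigma}$, and let $z$ emanate from $p$. There is $\vartheta<1$ with the following property. Given $\eta>0$, we can replace $h$ by a late translate and $z$ by an early translate so that, for all large integers $n$, there are solutions $y^n$ emanating from $p^{-\sigma}$ with
\begin{gather}
y^n\to h\ \text{ uniformly on left half-lines},\notag\\
y^n(nT+\cdot)\to z\ \text{ locally uniformly},\notag\\
|y^n(t)-p(t)|\le\eta\,(\vartheta^{t}+\vartheta^{nT-t})\quad\text{for }-1\le t\le nT.\label{pass}
\end{gather}
\end{lemma}

\begin{proof}
Translate so that $h-p\to0$ at $+\infty$ and $z-p\to0$ at $-\infty$. Let $P$ be the Poincar\'e map at $p_0$, which is $S^1$ in the forced case. The strong unstable manifold of $p^{-\sigma}$ gives a $C^1$ curve of solutions through $h$. By (H2), its trace on the section is transverse to the local stable manifold of $P$.

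We apply the inclination lemma for $C^1$ maps of Banach spaces \cite{HL86a}. For all large $n$ it gives orbits $\phi^n_0,\dots,\phi^n_n$ of $P$ near $p_0$. They start on this curve at points converging to the trace of $h$, and they end at points converging to a given trace of $z$. By hyperbolicity, $\|\phi^n_j-p_0\|=O(\vartheta^{jT}+\vartheta^{(n-j)T})$.

In the autonomous case, the deviations of the return times from $T$ obey the same bound. By dominated convergence, the phase of the solution relative to $p$ at $j=\lfloor n/2\rfloor$ tends to $0$, and the phase gained from there to $j=n$ tends to the one gained by $z$. A time shift tending to $0$ makes the middle phase zero. This gives the assertions with some constant in place of $\eta$.

Finally, replace $h$, $z$, $y^n$ by $h(\cdot+JT)$, $z(\cdot-JT)$, $y^{n+2J}(\cdot+JT)$. This multiplies the constant by $\vartheta^{JT}$.
\end{proof}

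\section{Main results}\label{sc:main}

\subsection{The criterion}

For a switching cycle and $k>d$, put $\zeta_k=\mu_k(p^{\sigma_{k+1}})$. This is the first member of the pair $(\mu_k,\mu_{k+1})$ at the solution where these two multipliers have the same level.

\begin{theorem}[Criterion]\label{thm:crit}
Suppose that \eqref{eq} has a switching cycle.
\begin{itemize}
\item[(a)] If no $\zeta_k$ is real, then {\rm(A)} holds.
\item[(b)] If no $\zeta_k$ has its argument in $\pi\Q$, then {\rm(B)} holds. Moreover, every element of every space $F_k$ of $p^\pm$ is a limit of vectors $c_n(\phi_n-\psi_n)$, where $c_n\in\R$ and $\phi_n,\psi_n\in\A$ tend to $p^\pm_0$.
\end{itemize}
\end{theorem}

\subsection{Results for forced equations and planar systems}

Define
\begin{equation}\label{Xi}
\Xi(\nu)=-\frac{\nu}{\sin\nu}\,e^{-\nu\cot\nu},\qquad
\mathcal E=\Xi(\pi\Q\setminus\pi\Z).
\end{equation}
The set $\mathcal E$ is countable.

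\begin{theorem}[An open set]\label{thm:forced}
In the forced case, there is a nonempty open set $\mathcal U\subset C^2(\T\times I^2)$, with $C^1$ submersions $c^\pm\colon\mathcal U\to\R$, such that:
\begin{itemize}
\item[(a)] {\rm(A)} holds for every $f\in\mathcal U$.
\item[(b)] If $c^+(f),c^-(f)\notin\mathcal E$, then {\rm(B)} holds, and the set
\[
\Bigl\{\frac{\phi-\psi}{\|\phi-\psi\|}:\ \phi,\psi\in\A,\ \phi\ne\psi\Bigr\}
\]
is dense in the unit sphere of $C([-1,0])$.
\end{itemize}
\end{theorem}

\begin{cor}[State-dependent delay]\label{cor:sdde}
Consider the autonomous system on the annulus $\T\times I$
\begin{gather*}
\dot\theta(t)=\Omega(\theta(t),s(t),s(t-r)),\qquad
\dot s(t)=\Lambda(\theta(t),s(t),s(t-r)),
\end{gather*}
where $\Omega>0$ and the delay is defined by $\theta(t)-\theta(t-r)=1$ for the lifted angle. For each entire solution, regard $s$ as a function of $\theta\in[-1,0]$, and let $\A\subset X$ be the set of these functions. There is a nonempty $C^2$ open set of pairs $(\Omega,\Lambda)$ for which $\A$ has property {\rm(A)}. Outside countably many hypersurfaces in this set, the conclusions of Theorem~\ref{thm:forced}(b) hold as well.
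\end{cor}

\begin{cor}[Polynomial systems]\label{cor:poly}
There is a polynomial map $Y\colon\R^2\times\R^2\to\R^2$ such that $\dot\xi(t)=Y(\xi(t),\xi(t-1))$ has a compact global attractor with property {\rm(B)}.
\end{cor}

\subsection{Results for autonomous scalar equations}

\begin{theorem}[Positive measure]\label{thm:aut}
For every $\eta\in(0,1)$ there are a compact interval $J$ and $f\in C^\infty(J\times I^2)$ with the following properties.
\begin{itemize}
\item[(a)] The equation $\dot x(t)=f_\tau(x(t),x(t-1))$ satisfies {\rm(B)} for all $\tau$ in a set of measure greater than $(1-\eta)|J|$.
\item[(b]\hspace{-\labelsep}) For every $g$ close to $f$ in $C^{12}(J\times I^2)$, the equation $\dot x(t)=g_\tau(x(t),x(t-1))$ satisfies {\rm(A)} for all $\tau$ in a set of measure greater than $(1-\eta)|J|$.
\end{itemize}
\end{theorem}

\subsection{Comparison with results on inertial manifolds}

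Beyond small delays, inertial manifolds of delay equations are known under spectral gap or frequency conditions \cite{Ani20,BH25}. Buza and Haller \cite{BH25} also construct spectral submanifolds. In \cite{ABH26} a chaotic attractor is modeled under the assumption that it lies on one of them. Our results show that an assumption of this kind cannot be justified by genericity alone.

For parabolic equations, Romanov \cite{Rom00} excluded \emph{invariant} $C^1$ manifolds containing the attractor. He used two equilibria whose nonreal eigenvalues force opposite parities of the dimension, and we borrow this idea of mismatched pairs. That argument alone says nothing about manifolds that are not invariant, or about the dynamics on the attractor.

The closest earlier work is that of Eden, Kalantarov and Zelik \cite{EKZ13}, extended to reaction-diffusion-advection systems in \cite{KZ18}. They construct abstract parabolic equations whose attractors lie on no finite-dimensional Lipschitz, or even log-Lipschitz, manifold. Their construction alternates rotations in mismatched pairs of modes, with infinitely many angles set exactly to $\pi/2$. They ask how generic the absence of a finite-dimensional manifold is. Here the modes are not prescribed, the equation is scalar, and the conclusion holds on an open set. We do not address log-Lipschitz embeddings. A different obstruction, based on infinitely many eigenvalues with the same real part, occurs for damped wave equations \cite{MSM87}. It is not available for retarded equations.

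In finite dimensions, nonreal eigenvalues are a familiar obstruction to dominated splittings \cite{BDP03}, and limits of secants are used in \cite{BC16} to decide whether an invariant set lies on a submanifold. Our matching of solutions near a periodic orbit follows Lin's method \cite{Lin90}.

\section{Overview of the proof}\label{sc:over}

We show by induction on $k$ that $F_k(z)$ consists of limits of secants whenever $z$ emanates from $p^{\sigma_k}$ and satisfies a mild regularity condition. The case $k=d+1$ comes from the accumulation of one unstable manifold on the other.

The inductive step has two parts. First we locate $F_k(h)$ at the end of a connection $h$. Because the feedback changes sign only once, this space covers the first $k-1$ directions at the target and one line in the next pair. Then we follow it through a passage of $n$ periods near the target. The line turns by $n$ times the argument of $\zeta_k$, and $n$ is at our disposal. Baire's theorem then gives (A) and (B).

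To construct cycles, we draw the connections first and define $f$ along them. In the forced case the multipliers are explicit. In the autonomous case we locate them by a normal form and discard resonant parameters.

\section{Proof of the main results}\label{sc:proof}

In Sections~\ref{ssc:sec}--\ref{ssc:end} we fix a switching cycle for which no $\zeta_k$ is real.

\subsection{Limits of secants}\label{ssc:sec}

Call an entire solution $z$ \emph{admissible} if it emanates from $p^+$ or $p^-$ and all zeros of $b_z$ in $(-\infty,0]$ are simple. Let $Z\subset\A$ be the set of the segments $z_0$ of admissible solutions. It contains $p_0^\pm$. For admissible $z$ we have $\dim F_k(z)_0=k$.

Entire solutions have uniformly bounded second derivatives, so convergence in $\A$ implies convergence in $C^1$. Since simple zeros are stable, for admissible $z$ and $0\le t\in\G$,
\begin{equation}\label{star}
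S^t\text{ maps a neighborhood of }z_{-t}\text{ in }Z\text{ into }Z .
\end{equation}

The \emph{paratingent cone} $\mathcal P(\phi)$ at $\phi\in Z$ is the set of limits of $c_n(\phi_n-\psi_n)$, where $c_n\in\R$ and $\phi_n,\psi_n\in Z$ tend to $\phi$. We consider families of sets $\K(\phi)\subset X$, $\phi\in Z$, such that:
\begin{itemize}
\item[(K1)] $\mathcal P(\phi)\subset\K(\phi)$;
\item[(K2)] $\{(\phi,v):v\in\K(\phi)\}$ is closed in $Z\times X$;
\item[(K3)] $DS^t(z_{-t})\K(z_{-t})\subset\K(z_0)$ for admissible $z$ and $0\le t\in\G$.
\end{itemize}
By a diagonal argument and \eqref{star}, $\mathcal P$ itself is such a family.

\begin{prop}\label{prop}
Let $\K$ satisfy {\rm(K1)--(K3)}. Suppose that either every $\K(\phi)$ is a linear space, or no $\zeta_k$ has its argument in $\pi\Q$. Then for every $k>d$ and every admissible $z$ emanating from $p^{\sigma_k}$,
\begin{equation}\label{ind}
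F_k(z)_0\subset\K(z_0).
\end{equation}
\end{prop}

The proof occupies the next three subsections. By (K3), it suffices to prove \eqref{ind} for an early translate of $z$. So we may use Lemma~\ref{lem:incl} with $\eta$ as small as we like. By (H3) and \eqref{pass}, the solutions $y^n$ and $y^n(nT+\cdot)$ are then admissible for large $n$.

\subsection{The first step}

Let $k=d+1$, so that $p=p^{\sigma_k}$ and the connection $h$ arriving at it are those of (H4). Let $\Pi$ be the spectral projection onto $F_d$. Near $p_0$, the local unstable manifold $W\subset Z$ of the orbit of $p$ is a $C^1$ graph over $F_d$. Its points are segments of solutions that are uniformly close to $p$ on $(-\infty,0]$ and depend continuously on the point. We may assume that $z_0\in W$ and that $h_0-p_0$ is interior to the cone $Q$.

Choose $z^n_0\in W$ with $\Pi z^n_0=\Pi y^n_{nT}$. Then $z^n\to z$ uniformly on $(-\infty,0]$. On $[-nT,0]$ the difference
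\[
e^n(t)=y^n(nT+t)-z^n(t)
\]
solves a linear equation \eqref{lin}. Its coefficients are uniformly close to $a_p,b_p$ and converge locally to $a_z,b_z$. Since $e^n_{-nT}\to h_0-p_0$, \eqref{cone} gives, for large $n$,
\[
0<\|e^n_{-jT}\|\le\kappa^{-j}\|e^n_0\|,\qquad0\le j\le n .
\]
By the Arzel\`a--Ascoli theorem, a subsequence of $e^n/\|e^n_0\|$ converges locally uniformly to some $e\in F_{d+1}(z)$, with $e_0\ne0$ and $\Pi e_0=0$.

Vectors tangent to $W$ at $z_0$ have bounded backward continuations, and $\Pi$ is injective on them. Counting dimensions, we get
\[
F_{d+1}(z)_0=T_{z_0}W\oplus\R e_0 .
\]
Given $v\in T_{z_0}W$, choose $\psi_n\in W$ with $\Pi\psi_n=\Pi z^n_0-\|e^n_0\|\Pi v$. Since $W$ is $C^1$,
\[
(y^n_{nT}-\psi_n)/\|e^n_0\|\to e_0+v .
\]
So $e_0+v\in\mathcal P(z_0)$. The set $\mathcal P(z_0)$ is closed and invariant under multiplication by real numbers, so it contains $F_{d+1}(z)_0$. This proves \eqref{ind} for $k=d+1$.

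\subsection{Crossing a change of feedback}

\begin{lemma}\label{lem:switch}
Let $k>d$, $\sigma=\sigma_k$ and $h=h^\sigma$. Let $R$ be the two-dimensional block of $\zeta_k$ at $p^{-\sigma}$. Then $F_k(h)=H\oplus\R u^*$, where $u^*$ has type $R$ at $+\infty$, and every nonzero element of $H$ has a type contained in the space $F_{k-1}$ of $p^{-\sigma}$.
\end{lemma}

\begin{proof}
Let $t_*$ be the zero of $b_h$, and let $0\ne u\in F_k(h)$. By Lemmas~\ref{lem:V} and~\ref{lem:type},
\begin{equation}\label{before}
\sch u_t\le V^\sigma(u_t)\le k-1\quad\text{for }t\le t_* .
\end{equation}
Hence $V^{-\sigma}(u_t)\le k$ for $t\ge t_*$. By Lemma~\ref{lem:type}(c),(d), $u$ has a type contained in $F_{k+1}=F_{k-1}\oplus R$ at $+\infty$.

Suppose now that $u(t_*)=0$. We claim that $\sch u_{t_*}\le k-2$. Multiplying $u$ by $\exp(-\int a)$, we may assume that $a=0$. If the claim fails, there are points $t_*-1\le t_1<\dots<t_k<t_*$ at which $u$ has alternating signs. By the mean value theorem, there is $s\in(t_k,t_*)$ with $\sign\dot u(s)=-\sign u(t_k)$. Since $b_h(s)$ has the sign $(-1)^{k-1}$,
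\[
\sign u(s-1)=-(-1)^{k-1}\sign u(t_k)=-\sign u(t_1).
\]
As $s-1<t_1$, we get $\sch u_s\ge k$, which contradicts \eqref{before}.

The number $k-2$ has the parity of $V^{-\sigma}$. So $V^{-\sigma}(u_t)\le k-2$ for $t\ge t_*$, and the type of $u$ is contained in $F_{k-1}$.

Put $H=\{u\in F_k(h):u(t_*)=0\}$, which has codimension at most one. The vector $\xi$ in the definition of type depends linearly on the solution. Removing the blocks of $F_{k-1}$ one after another therefore imposes at most $k-1$ linear conditions. So some $0\ne u^*\in F_k(h)$ has type $R$, and $u^*\notin H$.
\end{proof}

\subsection{The inductive step}

Assume \eqref{ind} for $k$. Let $h$, $R$, $H$, $u^*$ be as in Lemma~\ref{lem:switch}. Let $z$ be admissible and emanate from $p=p^{\sigma_{k+1}}$, and take $y^n$ from Lemma~\ref{lem:incl}. Put $\rho=|\zeta_k|$ and
\[
M=\rho^{-1}L,\qquad M^n_j=\rho^{-1}DS^T(y^n_{jT}),\qquad u[j]=\rho^{-j}u_{jT}.
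\]
On $R$, the operator $M$ is conjugate to the rotation by $\arg\zeta_k$. By \eqref{pass},
\begin{equation}\label{small}
\|M^n_j-M\|\le C\eta\,(\vartheta^{jT}+\vartheta^{(n-j)T}),\qquad0\le j<n .
\end{equation}

\emph{An estimate uniform in $n$.} Let $\Pi$ now be the spectral projection onto $F_{k-1}$. The operators $M^j(1-\Pi)$ and $M^{-j}\Pi$, $j\ge0$, are uniformly bounded. Consider a sequence with
\begin{equation}\label{rec}
c_{j+1}=M^n_jc_j+r_j,\qquad0\le j<n .
\end{equation}
Solve for $(1-\Pi)c_j$ forward from $0$ and for $\Pi c_j$ backward from $n$. For small $\eta$, the terms $(M^n_j-M)c_j$ are absorbed by \eqref{small}, and we obtain
\begin{equation}\label{est1}
\max_j\|c_j\|\le C\Bigl(\|c_0\|+\|\Pi c_n\|+\sum_j\|r_j\|\Bigr)
\end{equation}
with $C$ independent of $n$.

By Lemma~\ref{lem:type}(b), there are subspaces $H^n\subset F_k(y^n)_0$ of dimension $k-1$ that converge to $H_0=\{u_0:u\in H\}$. We claim that, for large $n$,
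\begin{equation}\label{est2}
c_0\in H^n,\quad\Pi c_n=0\quad\Longrightarrow\quad\max_j\|c_j\|\le C'\sum_j\|r_j\| .
\end{equation}
Otherwise there are such sequences with $n\to\infty$, $\max\|c_j\|=1$ and $\sum\|r_j\|\to0$. Along a subsequence, $c_0$ converges to $u_0$ for some $u\in H$, and $\|u[j]\|\le1$ for all $j\ge0$. By Lemma~\ref{lem:switch}, $u=0$. Then \eqref{est1} gives $\max\|c_j\|\to0$, a contradiction.

Since $\dim H^n=\dim F_{k-1}$, \eqref{est2} also shows that for any $(r_j)$, equation \eqref{rec} has a solution with $c_0\in H^n$ and $\Pi c_n=0$.

\emph{Matching.} Let $u$ be a real multiple of $u^*$, possibly zero, and let $w\in F_{k+1}(z)$. By Lemma~\ref{lem:type}, there are $\xi,\xi'\in R$ with
\[
u[j]-M^j\xi\to0\quad(j\to+\infty),\qquad w[j]-M^j\xi'\to0\quad(j\to-\infty).
\]
The map $w\mapsto\xi'$ is linear and has kernel $F_{k-1}(z)$, so it is onto $R$. We claim that
\begin{equation}\label{match}
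M^n\xi\to\xi'\text{ along a subsequence}\quad\Longrightarrow\quad w_0\in\K(z_0).
\end{equation}
Choose $\tilde v_0\in F_k(y^n)_0$ converging to $u_0$ as $n\to\infty$. With $m=\lfloor n/2\rfloor$, put
\[
\tilde v_j=u[j]\quad(0<j\le m),\qquad\tilde v_j=w[j-n]\quad(m<j\le n),
\]
and let $r_j=\tilde v_{j+1}-M^n_j\tilde v_j$. For fixed $j$, both $r_j$ and $r_{n-1-j}$ tend to zero. By \eqref{small} and its limits along $h$ and $z$, we have $\|r_j\|\le C\vartheta^{T\min(j,n-j)}$ for $j\ne m$. Also
\[
r_m=M^{m+1-n}(\xi'-M^n\xi)+o(1).
\]
So $\sum\|r_j\|\to0$ along the subsequence.

Let $(c_j)$ solve \eqref{rec} with $c_0\in H^n$ and $\Pi c_n=0$. Then $v_j=\tilde v_j-c_j$ satisfies $v_{j+1}=M^n_jv_j$. By the induction hypothesis, $v_0\in F_k(y^n)_0\subset\K(y^n_0)$, and the same holds for $\rho^{-n}v_0$. By (K3), $v_n\in\K(y^n_{nT})$. By \eqref{est2}, $v_n\to w_0$. Now (K2) gives \eqref{match}.

\emph{Conclusion of the step.} If $\arg\zeta_k\notin\pi\Q$, every $\xi'\in R$ is a limit point of $M^n\xi$ for a suitable multiple $u$ of $u^*$. So \eqref{match} applies to all $w\in F_{k+1}(z)$.

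Suppose instead that $\K(z_0)$ is linear. Taking $u=0$ gives $F_{k-1}(z)_0\subset\K(z_0)$. For $u=u^*$, both $\xi$ and $M\xi$ are limit points of $M^n\xi$. They span $R$ because $\zeta_k$ is not real.

In both cases \eqref{ind} holds for $k+1$. This proves Proposition~\ref{prop}. \qed

\subsection{Proof of Theorem~\ref{thm:crit}}\label{ssc:end}

(a) Suppose that (A) fails. A finite-dimensional submanifold of $X$ is a countable union of compact sets. Baire's theorem in the compact set $\overline Z$ then gives an open set $O$ and an embedded finite-dimensional $C^1$ manifold $\mathcal M$ with $\emptyset\ne Z\cap O\subset\mathcal M$.

Let $\K(\phi)$ be the set of $v$ such that $DS^t(\phi)v\in T_{S^t\phi}\mathcal M$ for every $0\le t\in\G$ for which $S^t$ maps a neighborhood of $\phi$ in $Z$ into $Z\cap O$. This is a linear space. Limits of secants of $\mathcal M$ are tangent to $\mathcal M$, which gives (K1). The condition on $t$ is open in $\phi$, which gives (K2). Finally, \eqref{star} gives (K3).

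Take $z_0\in Z\cap O$ and $t=0$. By Proposition~\ref{prop}, $F_k(z)_0\subset T_{z_0}\mathcal M$ for infinitely many $k$. This is impossible.

(b) We apply Proposition~\ref{prop} to $\K=\mathcal P$. For every admissible $z$, the cone $\mathcal P(z_0)$ contains the infinite-dimensional linear space $\bigcup_kF_k(z)_0$. The choice $z=p^\pm$ gives the last assertion of the theorem.

Suppose that (B) fails. We may take the $Y_i$ closed, and then one of them contains a nonempty set $Z\cap O$ with $O$ open. For $z_0$ in this set, $\|D\Phi_i(z_0)v\|\ge c_i\|v\|$ on $\mathcal P(z_0)$. A compact operator cannot be bounded below on an infinite-dimensional subspace. \qed

\subsection{Construction of the connections}\label{ssc:glue}

In both cases we start from the following data.
\begin{itemize}
\item Periodic or constant functions $p^\pm$ with $1\le\pm p^\pm\le3$.
\item Smooth functions $f^\pm(x,y)$, defined near $\Gamma^\pm=\{(p^\pm(t),p^\pm(t-1))\}$, such that $\pm\partial_yf^\pm>0$ and $p^\pm$ solves $\dot x(t)=f^\pm(x(t),x(t-1))$.
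\item Solutions $z^\pm$ of these equations on a left half-line and $q^\pm$ on a right half-line. They are asymptotic to $p^\pm$ and stay $C^2$ close to it, and each takes some value in $(\max p^-,\min p^+)$.
\end{itemize}

By Sard's theorem, $z^\pm$ and $q^\pm$ have a common regular value $m^\pm$ in this interval, close to its corresponding endpoint. Shift time so that $0$ is the first time at which $z^\pm=m^\pm$, and the last time at which $q^\pm=m^\pm$. Define
\[
h^\pm(t)=z^\pm(t)\quad(t\le0),\qquad h^\pm(t)=q^\mp(t-3)\quad(t\ge3).
\]
Keep these formulas on slightly larger half-lines, and interpolate smoothly so that $\mp\dot h^\pm>0$ on $[0,3]$.

Consider the curve $t\mapsto(h^-(t),h^-(t-1))$. It lies in the quadrant $\{x,y\le m^-\}$ for $t\le0$, and in the quadrant $\{x,y\ge m^+\}$ for $t\ge4$. For $0<t<4$ it lies outside both, in the half-plane $x>y$. It is embedded on $[0,4]$. Indeed, $h^-(s)<h^-(t)$ if $0\le s\le3$ and $s<t$, while the second coordinate has positive derivative on $[1,4]$. The same holds for $h^+$ with the inequalities reversed. So the two arcs for $0<t<4$ are disjoint from each other and from the remaining parts of both curves.

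Let $f_0$ be a smooth function on $I^2$ that equals $f^\pm$ near $\Gamma^\pm$ and satisfies the inequality in \eqref{eq}. Along each arc we prescribe the value $\dot h(t)$ and the partial derivatives $a(t),b(t)$ of $f$, in agreement with those of $f_0$ near $t=0$ and $t=4$. In the autonomous case, such data are the 1-jet of a function if and only if
\begin{equation}\label{compat}
\ddot h(t)=a(t)\dot h(t)+b(t)\dot h(t-1).
\end{equation}
In the forced case there is no condition, because the arc $(t\bmod1,h(t),h(t-1))$ is transverse to the planes of constant $t$.

Using tubular neighborhoods, we realize these jets by changing $f_0$ only outside the two quadrants and away from the boundary of $I^2$. Then $p^\pm$ and $h^\pm$ solve \eqref{eq}, and the variational equations have the prescribed coefficients.

\subsection{Proof of Theorem~\ref{thm:forced} and its corollaries}

\subsubsection{A switching cycle}
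Take $p^\pm=\pm2$ and $f^\pm=(x\mp2)\pm\frac12(y\mp2)$. The characteristic equations are $\lambda=1\pm\frac12e^{-\lambda}$. By Rouch\'e's theorem, each has exactly one root $\lambda^\pm$ with $\re\lambda\ge0$, and it is positive. This gives (H1).

For the minus sign there is also a negative root $\lambda_2$. By Lemma~\ref{lem:V}(c), it corresponds to $\mu_2$. Let $\lambda$ be a nonreal root for the plus sign. We apply Section~\ref{ssc:glue} to
\[
z^\pm=\pm(2-e^{\lambda^\pm t}),\qquad q^-=-2+e^{\lambda_2t},\qquad q^+=2+\re e^{\lambda t}
\]
on distant half-lines. The choice of $q^-$ gives (H4).

Along both connections take $a\equiv1$, and take $b$ with $|b|\le\frac12$ and one simple zero. This gives (H3). A bounded entire solution of \eqref{lin} satisfies
\[
u(t)=-\int_t^\infty e^{t-s}b(s)u(s-1)\,ds,
\]
so $\sup|u|\le\frac12\sup|u|$. This gives (H2). By Lemma~\ref{lem:open}, every $f$ in a neighborhood $\mathcal U$ of this nonlinearity has a switching cycle.

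\subsubsection{The multipliers}
Let $f\in\mathcal U$, and let $\bar a,\bar b$ be the means of the coefficients along $p^\pm$. An eigenfunction with multiplier $\mu$ satisfies $u(t-1)=u(t)/\mu$. So it is a multiple of
\begin{equation}\label{floq}
u(t)=\exp\Bigl(\int_0^ta+\mu^{-1}\int_0^tb\Bigr).
\end{equation}
Hence the multipliers are the numbers
\[
\mu=\bar b/w=e^{\bar a+w},\qquad\text{where }\ we^w=c^\pm(f):=\bar b\,e^{-\bar a}.
\]
The multiplier $\mu$ is real exactly when $w$ is real.

For $p^+$ there is one real $w$, and it accounts for $\mu_1$. For $p^-$ there are at most two. They account for $\mu_1$ and $\mu_2$, which are real because $|\mu_1|>|\mu_2|>|\mu_3|$. So no $\zeta_k$ is real, and Theorem~\ref{thm:crit}(a) proves (a).

Let $w$ be nonreal, with $\im w=\nu$ and $we^w$ real. Then $\re w=-\nu\cot\nu$ and $we^w=\Xi(\nu)$. Since $\arg\mu=\nu$ modulo $2\pi$, Theorem~\ref{thm:crit}(b) applies when $c^\pm(f)\notin\mathcal E$.

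The functions $c^\pm$ are $C^1$ by the implicit function theorem. Adding $s(x-p^\pm(t))$ to $f$ near the orbit of $p^\pm$ preserves that solution and multiplies $c^\pm$ by $e^{-s}$. So they are submersions.

\subsubsection{Density of secants}
By Theorem~\ref{thm:crit}(b), it remains to see that the eigenfunctions \eqref{floq} of $p^+$ are complete in $X$. After division by $\exp\int_0^ta$ and the change of variable $s=\bar b^{-1}\int_0^tb$, they become the functions $e^{ws}$ on $[-1,0]$. Here $w$ runs through the zeros of $D(w)=w-c^+e^{-w}$, which are simple because $c^+>0$.

We recall the classical proof that these are complete. If a measure $m$ annihilates them, then $G(w)=D(w)^{-1}\int e^{ws}\,dm(s)$ is entire. Consider the square $\max(|\re w|,|\im w|)=n\pi$. On its horizontal sides $|D|\ge|\im D|=n\pi$. On its vertical sides one term of $D$ dominates. So $|D|\ge C^{-1}\max(|w|,|e^{-w}|)$ on the square, and $G$ is bounded. Since $G(w)\to0$ as $w\to+\infty$, we get $G=0$ and $m=0$. This completes the proof of Theorem~\ref{thm:forced}. \qed

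\begin{remark}
In case (b), no rule $x(N)=G(x(0),\dots,x(N-1))$ with $G$ Lipschitz holds for all entire solutions, whatever $N$ is. Since $\mathcal P(p_0^+)=X$, such a rule would force every solution of the variational equation at $p^+$ that vanishes at $0,\dots,N-1$ to vanish at $N$. But the solutions \eqref{floq} have $u(j)=\mu^j$ for infinitely many distinct $\mu$, and Vandermonde matrices are invertible.
\end{remark}

\subsubsection{The corollaries}
In Corollary~\ref{cor:sdde}, taking $\theta$ as the independent variable gives \eqref{eq} with $f=\Lambda/\Omega$. The map $(\Omega,\Lambda)\mapsto\Lambda/\Omega$ is a submersion, so we take the preimage of $\mathcal U$.

For Corollary~\ref{cor:poly}, identify $\R^2$ with $\mathbb C$ and consider
\[
\dot\xi(t)=\bigl(2\pi i+P(\xi(t),|\xi(t-1)|^2)\bigr)\,\xi(t),
\]
where $P$ is a real polynomial on $\R^3$. The function $\xi(t)=\sqrt{5+x(t)}\,e^{2\pi it}$ is a solution exactly when $x$ solves \eqref{eq} with
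\[
f_P(t,x,y)=2(5+x)\,P(\sqrt{5+x}\,e^{2\pi it},5+y).
\]
The functions $f_P$ form a dense subspace of $C^2(\T\times I^2)$. Choose $P_0$ and $P_1$ with $f_{P_0}\in\mathcal U$ and $Dc^\pm(f_{P_0})f_{P_1}\ne0$. Put
\[
P=P_0+sP_1-(|\xi|^2/10)^N .
\]
For large $N$, and for all but countably many small $s$, Theorem~\ref{thm:forced}(b) applies to $f_P$. For large $N$, the modulus $|\xi(t)|$ also decreases whenever it is large and at least $|\xi(t-1)|$. So there is a compact global attractor. It contains the image of $\A$ under a map that is $C^1$ and bi-Lipschitz near $\A$, and hence it has property (B). \qed

\subsection{Proof of Theorem~\ref{thm:aut}}

\subsubsection{The periodic solutions}
For $\tau\in[1,2]$, put $\omega^-=\tau$ and $\omega^+=\tau+\pi$. We drop the sign when an argument applies to both. The function $\cos\omega t$, of period $T=2\pi/\omega>1$, solves \eqref{lin} with the constant coefficients
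\[
\alpha=\omega\cot\omega,\qquad\beta=-\omega/\sin\omega,
\]
and $\pm\beta^\pm>0$. We have $V^-=1$ on $\cos\omega^-t$ and $V^+=2$ on $\cos\omega^+t$. By Lemma~\ref{lem:V}(c), the multipliers satisfy
\begin{equation}\label{order}
\mu_1=\mu_2=1>|\mu_3|\ \text{ for }\omega^-,\qquad
\mu_1>\mu_2=\mu_3=1>|\mu_4|\ \text{ for }\omega^+ .
\end{equation}

To make these solutions hyperbolic, we prescribe a family of solutions of the form used in \cite{YGL21}. Let $K^\pm(\theta,s)=\pm2+(1+s)\cos\theta$ and $\lambda=\mp\ep$. For small $|\ep|$, the map
\[
(\theta,s)\mapsto\bigl(K(\theta,s),K(\theta-\omega,e^{-\lambda}s)\bigr),\qquad\theta\in\R/2\pi\Z,\quad|s|\le\tfrac12,
\]
embeds an annulus in the plane. On its image define $f^\pm_{\tau,\ep}=\omega\,\partial_\theta K+\lambda s\,\partial_sK$. Then all the functions $K(\theta+\omega t,se^{\lambda t})$ are solutions.

In particular, $p^\pm=\pm2+\cos\omega^\pm t$ is a solution, with multipliers $1$ and $e^{\mp\ep T}$. The coefficients of its variational equation are analytic in $\ep$ and equal $\alpha,\beta$ at $\ep=0$. By \eqref{order}, (H1) holds for small $\ep>0$.

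\subsubsection{Nonresonance}
For $T$-periodic coefficients $a,b$ close to $\alpha,\beta$, let $\bar a$ be the mean of $a$. Let $\bar b$ be the geometric mean of $|b|$, taken with the sign of $b$. Put
\[
\Delta(\chi)=\chi-\bar a-\bar b\,e^{-\chi}.
\]
As in the forced case, the imaginary parts of the nonreal zeros of $\Delta$ are the solutions of $\Xi(\nu)=\bar be^{-\bar a}$. We have
\begin{equation}\label{dXi}
(\log|\Xi|)'(\nu)=\frac{(1-\nu\cot\nu)^2+\nu^2}{\nu}\ge\nu\qquad(\nu>0).
\end{equation}
So for $j\ge1$ there is exactly one solution $\nu_j$ in $(2j\pi,(2j+1)\pi)$ if $\bar b<0$, and in $((2j+1)\pi,(2j+2)\pi)$ if $\bar b>0$. Apart from the zeros with imaginary parts $\pm\nu_j$, there is one pair near $\pm i\omega$ and, if $\bar b>0$, one positive zero. All the zeros are simple.

We call $(T,\bar a,\bar b)$ \emph{$\gamma$-nonresonant} if
\begin{equation}\label{dio}
\dist(j/T,\Z)>\gamma j^{-2}\quad\text{and}\quad\dist(T\nu_j/\pi,\Z)>\gamma j^{-2}\qquad\text{for all }j\ge1 .
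\end{equation}

\begin{lemma}\label{lem:nonreal}
For every $\gamma>0$ there is $\delta>0$ with the following property. Suppose that, for some $\tau\in[1,2]$,
\[
|T-2\pi/\omega|+\|a-\alpha\|_{C^{10}}+\|b-\beta\|_{C^{10}}<\delta,
\]
and that $(T,\bar a,\bar b)$ is $\gamma$-nonresonant. Then all multipliers after the first two (for $\omega^-$), or after the first three (for $\omega^+$), are nonreal.
\end{lemma}

\begin{proof}
By the first condition in \eqref{dio} and Fourier series, the equation $\phi(t)-\phi(t-1)=g(t)$ has a $T$-periodic solution for every $T$-periodic $g\in C^{m+4}$ of mean zero. It satisfies $\|\phi\|_{C^m}\le C\gamma^{-1}\|g\|_{C^{m+4}}$.

Take $g=\log(b/\bar b)$ and put $u=e^\phi v$. Then $\dot v=\tilde av+\bar b\,v(\cdot-1)$, where $\tilde a=a-\dot\phi$. Next solve $\bar b\,(\psi(t-1)-\psi(t))=\tilde a(t)-\bar a$, and put $w(t)=v(t)+\psi(t)v(t+1)$. Substitution gives
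\begin{equation}\label{nf}
\dot w(t)-\bar aw(t)-\bar bw(t-1)=r(t)v(t+1),
\end{equation}
where $r=\dot\psi+\psi\,(\tilde a(\cdot+1)-\bar a)$. Both $\psi$ and $r$ are bounded by $C_\gamma\delta$.

Let $\mu=e^{\lambda T}$ be one of the multipliers in question. By \eqref{order} and continuity, $\re\lambda\le-s_0$ for a fixed $s_0>0$. Write its eigenfunction as $v=e^{\lambda t}\tilde v$, and write $w=e^{\lambda t}\tilde w$. Then $\tilde v$ and $\tilde w$ are $T$-periodic, and $\|\tilde w\|_{L^2}\ge\frac12\|\tilde v\|_{L^2}$. By Parseval's identity in \eqref{nf}, some $\chi\in\lambda+\frac{2\pi i}T\Z$ satisfies
\[
|\Delta(\chi)|\le C_\gamma\delta\,e^{\re\chi}.
\]

If $|\chi|$ is large, then $|\bar be^{-\chi}|=|\chi|+O(1)$, and so $|\Delta(\chi)|\le C_\gamma\delta/|\chi|$. We apply Rouch\'e's theorem to
\[
\Delta(\chi+\xi)=\Delta(\chi)+\xi+\bar be^{-\chi}(1-e^{-\xi}).
\]
It gives a zero of $\Delta$ within $C_\gamma\delta(1+|\chi|)^{-2}$ of $\chi$. For bounded $\chi$ the same holds because the zeros are simple.

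This zero has real part at most $-s_0/2$, so its imaginary part is $\pm\nu_j$ for some $j\ge1$. If $\mu$ were real, then $T\im\chi\in\pi\Z$, and hence $\dist(T\nu_j/\pi,\Z)\le C_\gamma\delta j^{-2}$. For small $\delta$ this contradicts \eqref{dio}.
\end{proof}

\subsubsection{Choice of the parameters}
Consider curves $\tau\mapsto(T,\bar a,\bar b)$, on a compact subinterval of $[1,2]$, that are $C^1$ close to $\tau\mapsto(2\pi/\omega,\alpha,\beta)$. For large $j$, by \eqref{dXi}, the derivatives of $j/T$ and $T\nu_j$ have modulus between $j/C$ and $Cj$. So the closed set of $\tau$ on which the $j$-th condition in \eqref{dio} fails has measure at most $C\gamma j^{-2}$.

These bounds are summable, and each of the finitely many remaining closed sets varies upper semicontinuously with the curve. Therefore
\begin{equation}\label{usc}
\begin{gathered}
\text{the measure of the set of $\tau$ that violate \eqref{dio}}\\
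\text{is upper semicontinuous in the curve, for the $C^1$ topology.}
\end{gathered}
\end{equation}

On the unperturbed curve, $T\nu_j/2\pi=\nu_j/\omega$ is analytic in $\omega$, and it is not constant. Indeed, its limits at the ends of $(0,\pi)$ are $\infty$ and $2j+1$, and its limits at the ends of $(\pi,2\pi)$ are $2j+1$ and $j+1$. So on this curve the measure in \eqref{usc} tends to $0$ with $\gamma$.

Fix $\gamma$ so that this measure is less than $\frac14$ for each sign. Let $G_\ep\subset[1,2]$ be the set of $\tau$ for which both $p^+$ and $p^-$ are $\gamma$-nonresonant. For small $\ep>0$, we have $|G_\ep|>\frac12$ by \eqref{usc}, and the smallness condition of Lemma~\ref{lem:nonreal} holds with $\delta/2$.

For fixed $\tau$ and $k>2$, consider the function
\[
\ep\mapsto\frac{(\mu_k+\mu_{k+1})^2}{\mu_k\mu_{k+1}}
\]
for the solution $p^{\sigma_{k+1}}$. By Lemma~\ref{lem:V}(c), this pair stays separated from the rest of the spectrum. So the function is analytic on an interval around $0$ that does not depend on $k$ or $\tau$. It equals $4\cos^2\arg\zeta_k$ when $\zeta_k$ is nonreal.

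For all but countably many $\tau$, its value at $\ep=0$ lies outside the countable set $4\cos^2(\pi\Q)$, for every $k$. For such $\tau$, the same is then true for all but countably many $\ep$. By Fubini's theorem, we can fix a small $\ep>0$ such that, for almost every $\tau\in G_\ep$, no $\zeta_k$ has its argument in $\pi\Q$. Let $\tau_*\in(1,2)$ be a density point of $G_\ep$.

\subsubsection{A switching cycle at $\tau_*$}
We use Section~\ref{ssc:glue} with $f^\pm=f^\pm_{\tau_*,\ep}$. For small $s>0$, take
\[
z^-(t)=K^-(\omega^-t,se^{\ep t}),\qquad q^+(t)=K^+(\omega^+t,se^{-\ep t}).
\]
The choice of $q^+$ gives (H4).

The other two solutions are taken on the strong unstable and strong stable manifolds, in the form $p+su+o(s)$. For $z^+$, let $u$ be the eigenfunction of $\mu_1$. It has no zeros by Lemma~\ref{lem:V}, and we choose the sign of $s$ so that $z^+$ goes below $\min p^+$. For $q^-$, let $u$ lie in the invariant plane of $\mu_3,\mu_4$, with $u(NT)\ne0$ for a large integer $N$. Such a $u$ exists, since no nonzero element of this plane vanishes at both $NT$ and $NT-1$. We choose the sign of $s$ so that $q^-(NT)>\max p^-$. Only times $t\ge NT-2$ are used, where $q^-$ is $C^6$.

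It remains to choose $a$ and $b$. After the time shifts, $q^\pm$ is $C^2$ close to $\pm(2-\cos\omega^\pm t)$ on $[0,1]$, and $\pm\dot q^\pm(0)>0$. Hence $\dot h^+<0$ on $[0,4]$. On the other hand, $\dot h^-$ has exactly one zero $t_0$ in $[0,4]$. It lies in $(3,4)$, and $\ddot h^-(t_0)<0<\dot h^-(t_0-1)$.

For each connection, choose $b$ with a single simple zero, placed in $(3,4)$. For $h^-$, place this zero after $t_0$, and near $t_0$ set $b(t)=\ddot h^-(t)/\dot h^-(t-1)<0$ and $a=0$. Elsewhere define $a$ by \eqref{compat}. This gives (H3).

We obtain (H2) by a small change of these coefficients. Let $h$ be either connection. The solutions of \eqref{lin} that are bounded at $-\infty$ are spanned by $\dot h$ and one more solution $u$. For a large integer $t_1$, the solutions $v$ that are bounded at $+\infty$ are those with $\ell(v_{t_1})=0$, where $\ell$ is a nonzero continuous functional. We need $\ell(u_{t_1})\ne0$.

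For $\varphi$ smooth and supported in $(0,3)$, replace $(a,b)$ by
\[
\bigl(a-s\varphi\,\dot h(\cdot-1),\ b+s\varphi\,\dot h\bigr).
\]
This preserves \eqref{compat}. The derivative of $\ell(u_{t_1})$ at $s=0$ is $\int\varphi\,\psi\,\mathcal W$, where
\[
\mathcal W(t)=\dot h(t)u(t-1)-\dot h(t-1)u(t)
\]
and $\psi(t)$ is the value of $\ell$ on the fundamental solution started at time $t$. We check that $\psi\mathcal W$ is not identically zero on $(0,3)$.

First, $\psi$ does not vanish identically on $[1,2]$. Otherwise $\ell$ would vanish on the range of the solution operator from time $1$ to time $t_1$. That range is dense because $b$ has only one zero.

Second, $\mathcal W$ vanishes on no subinterval of $(0,3)$. Otherwise, since $(u/\dot h)'=b\mathcal W/\dot h^2$, some $u-c\dot h$ would vanish on that interval. By the equation it would vanish on all its translates by negative integers. This contradicts Lemma~\ref{lem:type}(b),(c).

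So the derivative is nonzero for some $\varphi$, and (H2) holds for suitable small $s$. We have obtained a $C^2$ nonlinearity with a switching cycle. By Lemma~\ref{lem:open}, we may smooth it away from $\Gamma^\pm$. We call the result $f_*$.

\subsubsection{Conclusion}
Using cut-off functions, we extend $f_*$ to a smooth family $f_\tau$, for $\tau$ near $\tau_*$, that agrees with $f^\pm_{\tau,\ep}$ near $\Gamma^\pm$. Let $J$ be an interval centered at $\tau_*$, so short that every $f_\tau$ with $\tau\in J$ has a switching cycle and $|G_\ep\cap J|>(1-\eta)|J|$. Theorem~\ref{thm:crit}(b) applies for almost every $\tau\in G_\ep\cap J$. This proves (a).

Now let $g$ be $C^{12}$ close to $f$. The switching cycles persist. The hyperbolic periodic solutions and their periods depend in a $C^1$ way on the nonlinearity \cite[Chapter 10]{HVL93}. So the curves $\tau\mapsto(T,\bar a,\bar b)$ are $C^1$ close to those of $f$. By differentiating the equation, we see that the coefficients still satisfy the smallness condition of Lemma~\ref{lem:nonreal}. By \eqref{usc}, whose proof applies equally to the two signs taken together, both periodic solutions are $\gamma$-nonresonant on a set of measure greater than $(1-\eta)|J|$. On that set, Lemma~\ref{lem:nonreal} and Theorem~\ref{thm:crit}(a) give (A). This proves (b). \qed

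\end{document}
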